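\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}\newcommand{\BD}{\mathbb D}
\newcommand{\BH}{\mathbb H}\newcommand{\BQ}{\mathbb Q}\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\sP}{\mathsf P}\newcommand{\sQ}{\mathsf Q}\newcommand{\sN}{\mathsf N}
\newcommand{\sZ}{\mathsf Z}\newcommand{\sn}{\mathsf n}\newcommand{\sd}{\mathsf d}
\newcommand{\st}{\mathsf t}\newcommand{\sq}{\mathsf q}
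\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\RM}{\mathrm M}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}\newcommand{\ol}{\overline}
\newcommand{\bsl}{\backslash}\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\CM}{\overline{CM}}

\begin{document}
\title{Heights of CM cycles on Kuga--Sato varieties from one Fourier coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Qiu's higher weight general Gross--Zagier formula on Kuga--Sato varieties of arbitrary level, and of the modularity theorems needed to state it. Both follow from one spectral expansion of the height pairing of CM cycles. We obtain this expansion by comparing the pairing with the first Fourier coefficient of a theta--Eisenstein series. The proof uses no comparison of relative trace formulas and no earlier Gross--Zagier formula.
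\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gross--Zagier formulas in higher weight}
Fix an imaginary quadratic field $K$ and an integer $k\ge2$. The formula of Gross and Zagier \cite{GZ} expresses the height of a Heegner point on $X_0(N)$ as the central derivative of the $L$-function of a form of weight $2$ over $K$. S.~Zhang \cite{Zha97} extended it to weight $2k$, with CM cycles on Kuga--Sato varieties in place of points. Yuan, S.~Zhang and W.~Zhang \cite{YZZ} removed all conditions on the ramification in weight $2$. Qiu \cite{Qiu} then proved a formula in weight $2k$ for modular curves of every level. His theorem is the subject of this paper.

We know of no other proof of it. The formulas of \cite{BEY,DP,LS} concern cycles over $X_0(N)$. Du \cite{Du} proves that generating series of Heegner cycles are modular in the Chow group, and takes Qiu's formula as an input to his height computations. Liu \cite{Liu} proves a formula for general weights and ramification by the doubling method; it concerns a different family of cycles, the motivic arithmetic theta lifts on unitary Shimura curves.

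\subsection{Results}
Let $\Omega$ be a Hecke character of $K$ of finite order. Let $\cA$ be the set of cuspidal automorphic representations of $\GL_{2,\BQ}$ that are holomorphic of weight $2k$ and have central character $\Omega^{-1}|_{\BA^\times}$. Write $L(s,\pi,\Omega)=L(s,\pi_K\otimes\Omega)$, let $\eta$ be the quadratic character of $K$, and put
\begin{equation}\label{cpi}
c_\pi=\frac{(2k-2)!}{2\,(k-1)!^2}\cdot\frac{L'(1/2,\pi,\Omega)}{L(1,\eta)^2L(1,\pi,\ad)}.
\end{equation}
Let $H(f)$ be the height pairing between the $\Omega$-isotypic CM cycle, translated by a test function $f$ on $\GL_2(\BA_f)$, and the $\Omega^{-1}$-isotypic one. Let $\alpha_\pi(f)$ be the product of the normalized local toric periods.

\begin{thm}[Theorem \ref{spectral}]
The distribution $H$ is a sum $\sum_{\pi\in\cA}H_\pi$ of Hecke eigendistributions, and only finitely many of them are nonzero at a given level. If $L(1/2,\pi,\Omega)=0$, then $H_\pi=c_\pi\alpha_\pi$.
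\end{thm}

Linear algebra turns this into the modularity of CM cycles (Theorem \ref{modularity}) and into the main theorem of \cite{Qiu} (Theorem \ref{main}), with the same constant and with no condition on $K$, $\Omega$ or the level. As in \cite{Qiu}, full modularity is left open when $L(1/2,\pi,\Omega)\ne0$ and exactly one prime obstructs the local periods. The main theorem has it as a hypothesis in that case.

\subsection{What is taken from previous works}
The kernel function is that of \cite{GZ}, in the form given in \cite{YZZ} and, in weight $2k$, in \cite{Qiu}; see also \cite{EW}. Its unfolding follows Waldspurger \cite{Wal}, and its archimedean integrals are variants of those in \cite[Chapter IV]{GZ}. At a bad prime we do not compute local heights. We show that their logarithmic singularity matches that of the kernel, so that the difference is automorphic on a definite quaternion algebra. This method comes from \cite{Zha01,YZZ,YZ,Qiu}. The deduction of modularity from an identity of heights follows \cite{Qiu}. Self-intersections are normalized by the discriminant form, as in \cite{GZ,Con}. Their treatment reverses the argument of Yuan and S.~Zhang \cite{YZ}, who derive a formula of Chowla--Selberg type from modularity.

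Besides the standard theory of modular curves and of automorphic forms on $\GL_2$, we quote four results: the Tunnell--Saito theorem and Waldspurger's nonvanishing criterion (\S\ref{periods}), S.~Zhang's local decomposition of the height pairing (Theorem \ref{zhang}), and Gross's theorem on canonical liftings (\S\ref{nonsplit}). No result of \cite{Qiu} is used.

\subsection{What is simplified}
The proof in \cite{Qiu} compares the height pairing with two analytic objects. A theta--Eisenstein series gives modularity, and a relative trace formula for $\GL_{2,K}$ gives the formula. The second is brought in because the first comparison is available only for certain Fourier coefficients.

Our main observation is that the first Fourier coefficient is enough: as a function of $f$, it already expands in the distributions $\alpha_\pi$. This rests on a local identity (Proposition \ref{charid}), which we prove by Fourier inversion. It is a $\GL_2$ analog of a character identity of Gan and Wan \cite{GW}, whose background is work of Rudnick and Sakellaridis. Table \ref{tab} lists the changes.

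\begin{table}[ht]
\centering\small
\caption{}\label{tab}
\begin{tabular}{|p{2.9cm}|p{6.3cm}|p{4.6cm}|}\hline
Step & In \cite{Qiu} & Here\\ \hline
The formula & A second comparison, with smooth transfer, the fundamental lemma, the arithmetic fundamental lemma and a local spectral identity & Proposition \ref{charid}\\ \hline
Finiteness of the spectrum & The weight $2$ comparison of \cite{YZZ}, globalization, and Q.~Li's intersection formula & Lemmas \ref{level} and \ref{diff}\,(3)\\ \hline
Self-intersections & Regular test functions, completed by the main theorem of \cite{Zha97} & Kronecker's limit formula\\ \hline
\end{tabular}
\end{table}

\subsection{Structure of the paper}
In \S\ref{cycles} we state the spectral expansion and deduce the modularity theorem and the Gross--Zagier formula. In \S\ref{kernel} we compute the first Fourier coefficient of the kernel in two ways. In \S\ref{heights} we compare it with the heights and prove the spectral expansion.

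\subsection{Notations and conventions}\label{notation}
Put $G=\GL_2$, $G_p=G(\BQ_p)$, $G_f=G(\BA_f)$, $T_p=K_p^\times$ and $T_f=\BA_{K,f}^\times$. The discriminant of $K$ is $-D$. The sign $\fint$ is the mean over the compact group $K^\times\bsl T_f$. Let $\sZ$ be the center of $G$ and $\sN$ the upper unipotent subgroup, and put
\[
\sn(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad \sd(m)=\begin{pmatrix}m&0\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
We write $\cS$ for locally constant functions of compact support, $f^\vee(x)=f(x^{-1})$ and $L_gf(x)=f(g^{-1}x)$. We write $e(x)=e^{2\pi ix}$, and $\psi$ is the character of $\BA_f/\wh\BZ$ with $\psi(b)=e(-b)$ for $b\in\BQ$. Valuations satisfy $\ord p=1$.

Haar measures give volume $1$ to $\BZ_p$, $\BZ_p^\times$ and $G(\BZ_p)$, and volume $|D|_p^{1/2}$ to $\cO_{K_p}^\times$. Global $L$-functions are complete unless they carry the subscript $f$. The archimedean factors of $L(1,\eta)$, $L(1/2,\pi,\Omega)$ and $L(1,\pi,\ad)$ are
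\[
\pi^{-1},\qquad 4(2\pi)^{-2k}\Gamma(k)^2,\qquad 2\pi^{-1}(2\pi)^{-2k}\Gamma(2k).
\]
By the class number formula,
\begin{equation}\label{vol}
\Vol(K^\times\bsl T_f)=\tfrac12L(1,\eta),\qquad \Vol(K^\times\bsl T_f/\BA_f^\times)=L(1,\eta).
\end{equation}

In a quaternion algebra containing $K$, with reduced norm $q$, write $\gamma=\gamma_1+\gamma_2$ with $\gamma_1\in K$ and $\gamma_2\perp K$. Put $\lambda(\gamma)=q(\gamma_2)/q(\gamma)$. We identify $\RM_2(\BZ)$ with $\End_\BZ(\cO_K)$. Then $\RM_2(\BQ)=K\oplus Kj$, where $j$ is complex conjugation, and $q(a+bj)=a\bar a-b\bar b$. For $p$ nonsplit in $K$, let $B(p)\supset K$ be the quaternion algebra ramified at $p$ and $\infty$. At the other primes we identify it with $\RM_2$, compatibly with $K$. For $p$ split, put $B(p)=K$.

The Legendre functions appear in the form
\begin{align*}
\sP(n)&=P_{k-1}(1-2n)=\sum_{i=0}^{k-1}\binom{k-1}{i}\binom{-k}{i}n^i,\\
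\sQ(n)&=Q_{k-1}(1-2n)=\frac12\int_0^1\frac{v^{k-1}(1-v)^{k-1}}{(v-n)^k}\,dv\qquad(n<0).
\end{align*}

\section{CM cycles and the height distribution}\label{cycles}

We recall the setting of \cite[\S2]{Qiu} and state the spectral expansion. Then we derive the two main theorems from it.

\subsection{CM cycles and height pairings}

\subsubsection{CM cycles}
We only use levels $N$ such that $N$ is a product of two coprime integers $\ge3$, $D$ divides $N$, and $\Omega$ is unramified outside $N$. These levels are cofinal. Let $U\subset G(\wh\BZ)$ be the principal congruence subgroup of level $N$, let $S$ be the set of primes dividing $N$, and let $\cH^S$ be the spherical Hecke algebra outside $S$.

The noncuspidal complex points of $X(N)$ form $G(\BQ)^+\bsl\BH\times G_f/U$. Let $z_0\in\BH$ be the fixed point of $K^\times$, and put $P_g=[z_0,g]$. The group $\Gal(\ol\BQ/K)$ acts on these points through the translations $P_g\mapsto P_{tg}$, $t\in K^\times\bsl T_f$. Any other choice of an embedding of $K$ and a $K^\times$-fixed base point differs from ours by an element of $G_f$, which conjugates both sides of all formulas below.

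Let $E$ be the elliptic curve at $P_g$, with $K$ acting on its tangent space through the fixed inclusion $K\subset\ol\BQ$. Take a positive multiple $\sqrt{-D'}$ of $\sqrt{-D}$ in $\End(E)$, with graph $\Gamma$. Antisymmetrize $(\Gamma-E\times0-D'(0\times E))^{k-1}$ over the factors of $E^{2k-2}$, and multiply by a positive constant so that the self-intersection in $E^{2k-2}$ is $(-1)^{k-1}$. This gives the CM cycle $Z_g$, in the fiber over $P_g$ of the Kuga--Sato variety.

\subsubsection{The height distribution}
Let $\pair{\ ,\ }_U$ be the Beilinson--Bloch height pairing of CM cycles \cite[\S3.1]{Zha97}, divided by the degree of the field of definition and extended bilinearly. For right $U$-invariant $f\in\cS(G_f)$, put
\[
Z_{\Omega}=\fint\Omega(t)Z_t\,dt,\qquad Z_{\Omega,f}=\fint\Omega(t)\sum_{g\in G_f/U}f(g)Z_{tg}\,dt,\qquad H_0(f)=\sum_{g\in G_f/U}f(g)\pair{Z_g,Z_1}_U.
\]
By Galois invariance,
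\begin{equation}\label{H}
H(f):=\pair{Z_{\Omega,f},Z_{\Omega^{-1}}}_U=\fint\Omega(t)H_0(L_tf)\,dt .
\end{equation}
By the projection formula, these numbers do not depend on $N$, and
\begin{equation}\label{sharp}
\pair{Z_{\Omega,f_1},Z_{\Omega^{-1},f_2}}^\sharp:=\Vol(U)\pair{Z_{\Omega,f_1},Z_{\Omega^{-1},f_2}}_U=H(f_1*f_2^\vee).
\end{equation}
Let $\CM(\Omega)$ and $\CM(\Omega^{-1})$ be the spaces of all $Z_{\Omega,f}$ and of all $Z_{\Omega^{-1},f}$, modulo the two kernels of \eqref{sharp}. Denote the classes of these cycles by $z_f$ and $\wt z_f$. The Hecke action of $G_f$ is right translation of $f$. Thus $f_0\in\cS(G_f)$ sends $z_f$ to $z_{f*f_0^\vee}$, and likewise for $\wt z_f$.

\subsection{Toric periods}\label{periods}
For $\pi\in\cA$, let $\alpha_\pi$ be the product over all primes of the distributions
\[
\alpha_{\pi_p}(f_p)=\frac{L(1,\eta_p)L(1,\pi_p,\ad)}{\zeta_p(2)L(1/2,\pi_p,\Omega_p)}\int_{T_p/\BQ_p^\times}\tr\big(\pi_p(t)\pi_p(f_p)\big)\Omega(t)\,dt .
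\]
Let $\pi^\infty$ be the finite part of $\pi$. For $\phi\in\pi^\infty$ and $\wt\phi\in\wt\pi^\infty$, regard $\phi\otimes\wt\phi$ as the operator $(\cdot,\wt\phi)\phi$. Put $\alpha^\sharp_\pi(\phi,\wt\phi)=\alpha_\pi(f)$ for any $f$ with $\pi(f)=\phi\otimes\wt\phi$.

Let $\Sigma(\pi)$ be the set of primes $p$ with $\Hom_{T_p}(\pi_p\otimes\Omega_p,\BC)=0$. Clearly $\alpha_{\pi_p}=0$ for these primes. We use two known results.
\begin{itemize}
\item[(TS)] (Tunnell \cite{Tun}, Saito \cite{Sai}.) If $p\in\Sigma(\pi)$, then $\pi_p$ is a discrete series. The root number of $L(s,\pi,\Omega)$ is $-(-1)^{|\Sigma(\pi)|}$. In particular, $\Sigma(\pi)\ne\emptyset$ if $L(1/2,\pi,\Omega)\ne0$.
\item[(W)] (Waldspurger \cite{Wal}.) Let $\pi'$ be the Jacquet--Langlands transfer of $\pi$ to a quaternion algebra containing $K$. If some form in $\pi'$ has a nonzero integral against $\Omega$ over $\BA^\times K^\times\bsl\BA_K^\times$, then $L(1/2,\pi,\Omega)\ne0$.
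\end{itemize}

\subsection{Spectral expansion}
If $\pi$ is unramified outside $S$, let $\chi_\pi$ be its character of $\cH^S$. These characters are distinct, by strong multiplicity one.

\begin{thm}\label{spectral}
There are linear forms $H_\pi$ on $\cS(G_f)$, for $\pi\in\cA$, with the following properties.
\begin{enumerate}
\item For every level $N$ there is a finite set $\cA_N\subset\cA$ of representations unramified outside $S$ such that, for all right $U$-invariant $f$, we have $H_\pi(f)=0$ for $\pi\notin\cA_N$, and
\[
H(f*f_0)=\sum_{\pi\in\cA_N}\chi_\pi(f_0)H_\pi(f)\qquad(f_0\in\cH^S).
\]
\item If $L(1/2,\pi,\Omega)=0$, then $H_\pi=c_\pi\alpha_\pi$.
\item If $|\Sigma(\pi)|\ge2$, then $H_\pi=0$.
\end{enumerate}
\end{thm}
The proof is completed in \S\ref{proof}.

\subsection{Modularity}
Let $\CM(\pi)\subset\CM(\Omega)$ be the space of vectors on which $\cH^S$ acts by $\chi_{\wt\pi}$ for all large $S$. Define $\CM(\wt\pi)\subset\CM(\Omega^{-1})$ in the same way with $\chi_\pi$. Consider the following property, which is \cite[Conjecture 2.3.6]{Qiu} for $\pi$.
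\begin{itemize}
\item[(M)] $\CM(\pi)$ is a sum of copies of $\wt\pi^\infty$, and $\CM(\wt\pi)$ is a sum of copies of $\pi^\infty$.
\end{itemize}

\begin{thm}\label{modularity}
We have $\CM(\Omega)=\bigoplus_{\pi\in\cA}\CM(\pi)$ and $\CM(\Omega^{-1})=\bigoplus_{\pi\in\cA}\CM(\wt\pi)$. The components $z_{f,\pi}$ of $z_f$ and $\wt z_{f,\pi}$ of $\wt z_f$ satisfy
\begin{equation}\label{comp}
\pair{z_{f_1,\pi},\wt z_{f_2,\pi}}^\sharp=H_\pi(f_1*f_2^\vee).
\end{equation}
If $L(1/2,\pi,\Omega)=0$, then \textup{(M)} holds. If $|\Sigma(\pi)|\ge2$, then $\CM(\pi)$ and $\CM(\wt\pi)$ are zero.
\end{thm}

\begin{proof}
Given $f_2$, choose $N$ so that $f_2$ is bi-$U$-invariant. Then $f_2^\vee$ commutes with $\cH^S$, and $f_1*f_2^\vee$ is right $U$-invariant for every $f_1$. Hence
\[
\pair{z_{f_1},f_0\wt z_{f_2}}^\sharp=\sum_{\pi\in\cA_N}\chi_\pi(f_0)H_\pi(f_1*f_2^\vee)\qquad(f_0\in\cH^S).
\]
Since $\cA_N$ does not depend on $f_1$, the algebra $\cH^S$ acts on $\wt z_{f_2}$ through its quotient $\prod_{\pi\in\cA_N}\BC$. This decomposes $\wt z_{f_2}$, and $\pair{z_{f_1},\wt z_{f_2,\pi}}^\sharp=H_\pi(f_1*f_2^\vee)$. Replacing $\Omega$ by $\Omega^{-1}$ gives the other decomposition. Components with different $\pi$ are orthogonal, so \eqref{comp} follows. With Theorem \ref{spectral}\,(3), it gives the last assertion.

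Suppose that $L(1/2,\pi,\Omega)=0$. By \eqref{comp} and Theorem \ref{spectral}\,(2), $z_{f,\pi}=0$ whenever $\pi(f)=0$. So $\CM(\pi)$ is a quotient of $\pi^\infty\otimes\wt\pi^\infty$, with $G_f$ acting on the second factor. The same argument applies to $\CM(\wt\pi)$.
\end{proof}

\subsection{Heights and derivatives}
Assume (M). Choose $f_1$ with $f_1*f=f$. Then $z_{f,\pi}=f^\vee z_{f_1,\pi}$, which vanishes if $\pi(f)=0$. So $z_{f,\pi}$ depends only on $\pi(f)$. For $\phi\in\pi^\infty$, define
\[
l_\phi\in\Hom_{G_f}(\wt\pi^\infty,\CM(\Omega)),\qquad l_\phi(\wt\phi')=z_{f,\pi}\quad\text{if }\pi(f)=\phi\otimes\wt\phi'.
\]
Define $l_{\wt\phi}\in\Hom_{G_f}(\pi^\infty,\CM(\Omega^{-1}))$ symmetrically. By Schur's lemma there is a number $\pair{l_\phi,l_{\wt\phi}}$ such that $\pair{l_\phi(\wt\phi'),l_{\wt\phi}(\phi')}^\sharp=\pair{l_\phi,l_{\wt\phi}}(\phi',\wt\phi')$ for all $\phi'$ and $\wt\phi'$.

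\begin{thm}[{\cite[Theorem 2.4.5 and Corollary 2.4.7]{Qiu}}]\label{main}
Let $\pi\in\cA$ satisfy \textup{(M)}, which is automatic if $L(1/2,\pi,\Omega)=0$. Then for all $\phi\in\pi^\infty$ and $\wt\phi\in\wt\pi^\infty$,
\[
\pair{l_\phi,l_{\wt\phi}}=\frac{(2k-2)!}{2\,(k-1)!^2}\cdot\frac{L'(1/2,\pi,\Omega)}{L(1,\eta)^2L(1,\pi,\ad)}\,\alpha^\sharp_\pi(\phi,\wt\phi).
\]
\end{thm}

\begin{proof}
Suppose that $L(1/2,\pi,\Omega)=0$. If $\pi(f_1)=\phi\otimes\wt\phi'$ and $\wt\pi(f_2)=\wt\phi\otimes\phi'$, then $\pi(f_1*f_2^\vee)=(\phi',\wt\phi')\,\phi\otimes\wt\phi$. Now apply \eqref{comp} and Theorem \ref{spectral}\,(2).

Otherwise $\Sigma(\pi)\ne\emptyset$ by (TS). As functions of $\phi$, both sides lie in $\Hom_{T_f}(\pi^\infty\otimes\Omega,\BC)=0$.
\end{proof}

\begin{rmk}
For another Haar measure on $G_f$, the left side must be multiplied by $\Vol(G(\wh\BZ))$. This volume is printed as a denominator in \cite[Theorem 2.4.5]{Qiu}, but it enters as a factor in the restatement proved in \cite[\S3.5]{Qiu}.
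\end{rmk}

\section{The first Fourier coefficient of the kernel}\label{kernel}

After fixing test functions, we prove the local character identity. We then define the kernel and expand its first Fourier coefficient twice: over automorphic representations in Proposition \ref{specside}, and over quaternions in Proposition \ref{geomside}.

\subsection{Weil representation and test functions}

\subsubsection{Weil representation}
Write a matrix as a pair of columns. For $\Phi\in\cS(\RM_2(\BQ_p)\times\BQ_p^\times)$, put
\[
\wh\Phi((x_1,\xi),u)=|u|\int_{\BQ_p^2}\Phi((x_1,x_2),u)\,\psi(u\det(\xi,x_2))\,dx_2 .
\]
The Weil representation $r$ of $G_p$ is given by $\wh{r(g)\Phi}(x,u)=\wh\Phi(xg,u/\det g)$. Equivalently,
\[
r(\sn(b))\Phi(x,u)=\psi(buq(x))\Phi(x,u),\qquad r(\diag(a,d))\Phi(x,u)=|a/d|\,\Phi(ax,u/ad),
\]
and $r(w)$ is the Fourier transform in $x$ for the quadratic form $uq$. The operators
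\[
L_g\Phi(x,u)=\Phi(g^{-1}x,u\det g)
\]
commute with $r$ and with $\Phi\mapsto\wh\Phi$. Define $f_\Phi\in\cS(G_p)$ by $f_\Phi(x)=\Phi(x,1/q(x))$, so that $f_{L_g\Phi}=L_gf_\Phi$. When $\Phi$ is fixed, we write $f=f_\Phi$ and $f_g=f_{r(g)\Phi}$. Then, for $z\in\sZ$,
\begin{equation}\label{fg}
f_{\sn(b)g}=\psi(b)f_g,\qquad f_{zg}(x)=f_g(zx),\qquad f_{\sd(m)g}(x)=|m|\,r(g)\Phi\Big(mx,\frac1{mq(x)}\Big).
\end{equation}
We use the same notation over $\BA_f$.

\subsubsection{Basic functions}
Fix a level $N$. A \emph{basic function} is a product $\Phi=\bigotimes\Phi_p$, given together with integers $l_p\ge0$, of the following kind.
\begin{itemize}
\item[(a)] If $p\mid N$, then $l_p=0$ and $\Phi_p=L_g1_{U_p\times\BZ_p^\times}$ with $g\in G_p$.
\item[(b)] If $p\nmid N$ is split, then $l_p=0$ and $\Phi_p=L_g1_{\RM_2(\BZ_p)\times\BZ_p^\times}$ with $g\in G_p$.
\item[(c)] If $p\nmid N$ is inert, then $\Phi_p=L_g1_{\RM_2(\BZ_p)\times p^{-l_p}\BZ_p^\times}$ with $g\in\BQ_p^\times$.
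\end{itemize}
For almost all $p$ we require $g=1$ and $l_p=0$. The set of basic functions is stable under $L_t$ for $t\in T_f$. In cases (a) and (b), $f_p=1_{gU_p}$. In case (c), $f_p$ is a central translate of the usual Hecke operator of degree $p^{l_p}$, and these functions span the spherical Hecke algebra.

Put $M=\prod p^{l_p}$. For $g\in G_f$ with bottom row $(c,d)$, put
\[
\delta(g)=\prod_p\delta_p(g_p),\qquad \delta_p(g_p)=|\det g_p|\cdot\max(|Mc_p|,|d_p|)^{-2}.
\]

\begin{lem}\label{level}
There is an open subgroup $U'\subset G(\wh\BZ)$, maximal outside $S$ and depending only on $N$, such that for every basic $\Phi$ the functions $g\mapsto r(g)\Phi$ and $\delta$ are right invariant under $\sd(M)U'\sd(M)^{-1}$.
\end{lem}

\begin{proof}
Since $L_g$ commutes with $r$, we may take $g=1$ in (a)--(c). For $p\mid N$, let $U'_p$ be the stabilizer of $1_{U_p\times\BZ_p^\times}$ in $G(\BZ_p)$. For $p\nmid N$, the function $\Phi_p$ is a multiple of the image under $r(\diag(1,p^{-l_p}))$ of the $G(\BZ_p)$-invariant function $1_{\RM_2(\BZ_p)\times\BZ_p^\times}$. Finally, $\delta(g\,\sd(M)^{-1})$ is right $G(\wh\BZ)$-invariant.
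\end{proof}

\subsection{A local character identity}
Let $\pi_p$ be an irreducible generic unitary representation of $G_p$. Give its $\psi^{-1}$-Whittaker model the invariant norm $\|W\|^2=\int|W(\sd(m))|^2d^\times m$. Recall that $W(\sd(m))$ vanishes for large $|m|$ and is $O(|m|^\epsilon)$ for some $\epsilon>0$. Sums over $W$ run over an orthonormal basis of the vectors fixed by a sufficiently small open subgroup.

\begin{prop}\label{charid}
For every $\Phi\in\cS(\RM_2(\BQ_p)\times\BQ_p^\times)$,
\[
\sum_W\ol{W(1)}\int_{\sN\bsl G_p}W(g)f_g(1)\,dg=\zeta_p(1)^{-1}\tr\pi_p(f_\Phi).
\]
\end{prop}

\begin{proof}
For $F\in\cS(G_p)$, put $J(F)=\sum_W\ol{W(1)}\int_{G_p}F(g)W(g)\,dg$. For $a\in\BQ_p^\times$, put $h_a=\diag(1,a)$ and $\Phi^a(x,u)=\Phi(h_axh_a^{-1},u)$. The functions $\Phi^a$ and $\Phi$ have the same stabilizer under $r$. Computing the trace with the norm above gives
\begin{equation}\label{trace}
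\tr\pi_p(f_\Phi)=\int\sum_W(\pi_p(f_\Phi)W)(h_a^{-1})\,\ol{W(h_a^{-1})}\,d^\times a=\int J(f_{\Phi^a})\,d^\times a .
\end{equation}

On the other side, Fourier inversion gives
\[
f_g(1)=\iint\wh\Phi(h_a\sn(b)g,1/\det g)\,\psi(-b)\,db\,da,
\]
and a change of variables gives $\wh{\Phi^a}(x,u)=|a|\,\wh\Phi(h_ax,u)$. Since $da/|a|=\zeta_p(1)^{-1}d^\times a$, we obtain
\begin{equation}\label{unf}
\int_{\sN\bsl G_p}W(g)f_g(1)\,dg=\zeta_p(1)^{-1}\int\!\!\int_{G_p}f_{\wh{\Phi^a}}(g)W(g)\,dg\,d^\times a .
\end{equation}
This double integral converges absolutely. Indeed, write $g=\sn(b)\diag(m,m')h$ with $h\in G(\BZ_p)$. On the support of $\wh\Phi(h_ag,1/\det g)$ we have $|mm'|\asymp1$ and $|a|,|b|\ll|m|\ll1$. So the integral is majorized by $\int_{|m|\ll1}|m|^{2\epsilon}d^\times m$.

By \eqref{trace} and \eqref{unf}, it remains to prove that $J(f_\Phi)=J(f_{\wh\Phi})$ for all $\Phi$. The distribution $J$ is right $(\sN,\psi^{-1})$-equivariant, so $J(F)$ depends only on the function $x\mapsto\int F(x\sn(b))\psi(-b)\,db$. We claim that $f_\Phi$ and $f_{\wh\Phi}$ give the same function. Replacing $\Phi$ by $L_{x^{-1}}\Phi$, we may take $x=1$. Then
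\[
\int\wh\Phi(\sn(b),1)\psi(-b)\,db=\int\Big(\iint\Phi\Big(\begin{pmatrix}1&c\\0&d\end{pmatrix},1\Big)\psi(bd-c)\,dc\,dd\Big)\psi(-b)\,db,
\]
which equals $\int\Phi(\sn(c),1)\psi(-c)\,dc$ by Fourier inversion.
\end{proof}

\subsection{The theta--Eisenstein series}

\subsubsection{Modular forms}
Write $\tau=x+iy\in\BH$. For $\gamma\in G(\BQ)^+$ with bottom row $(c,d)$ and a function $\varphi$ on $\BH\times G_f$, put
\[
(\varphi|\gamma)(\tau,g)=\det(\gamma)^k(c\tau+d)^{-2k}\varphi(\gamma\tau,\gamma g).
\]
For invariant functions, put
\[
(\varphi,\varphi')=\int_{\SL_2(\BZ)\bsl\BH}\int_{G(\wh\BZ)}\varphi(\tau,h)\ol{\varphi'(\tau,h)}\,y^{2k-2}\,dh\,dx\,dy .
\]
A holomorphic cusp form has an expansion $\varphi(\tau,g)=\sum_{m\in\BQ_{>0}}m^kW_\varphi(\sd(m)g)e(m\tau)$. Suppose that $\varphi\in\wt\pi$ and $\ol{W_\varphi}=\prod W_p$, so that $W_p$ is in the $\psi^{-1}$-Whittaker model of $\pi_p$. The Rankin--Selberg method, with the Eisenstein series of level one and its residue $3/\pi$, gives the usual formula
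\begin{equation}\label{norm}
(\varphi,\varphi)=2^{-2k}L(1,\pi,\ad)\prod_p\frac{\zeta_p(2)\|W_p\|^2}{\zeta_p(1)L(1,\pi_p,\ad)} .
\end{equation}

\subsubsection{The kernel}
For basic $\Phi$, put
\[
F_s(\tau,g)=y^{1-k+s}\delta(g)^s\sum_{u\in\BQ_{>0}}\sum_{a\in K}r(g)\Phi(a,u)\,e(uq(a)\tau).
\]
For fixed $g$, only finitely many $u$ occur, and $a$ runs over a lattice. The function $F_s$ is invariant under the upper triangular subgroup of $G(\BQ)^+$. Let $I_s=\sum F_s|\gamma$ be the sum over the cosets of that subgroup; it converges for large $\Re s$.

Since $\RM_2(\BQ)=K\oplus Kj$ is an orthogonal sum, $I_s(\cdot,g)$ is a finite sum of products of a holomorphic theta series of weight $1$ and an Eisenstein series of weight $2k-1$. The point $s=0$ lies on the unitary axis of the latter. So $I_s$ continues meromorphically and is holomorphic near $s=0$, where it is $O(y^{1-k+|\Re s|})$ at every cusp.

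Let $a_1(y,s)$ be the coefficient of $e(x)$ in $I_s(\tau,1)$. The object of this section is
\[
A(s,\Phi)=\frac{(4\pi)^{k+s}}{\Gamma(k+s)}\int_0^\infty a_1(y,s)e^{-2\pi y}y^{2k-2}\,dy .
\]
As $k\ge2$, the kernel decays at the cusps for small $s$, and holomorphic projection \cite[IV, (5.1)]{GZ} applies. It gives
\begin{equation}\label{proj}
A(s,\Phi)=\frac{(2k-2)!}{(4\pi)^{2k-1}}\cdot\frac{(4\pi)^{k+s}}{\Gamma(k+s)}\sum_\varphi(I_s,\varphi)W_\varphi(1),
\end{equation}
where $\varphi$ runs over an orthonormal basis of the cusp forms of level $\sd(M)U'\sd(M)^{-1}$.

\subsubsection{Expansion over representations}

\begin{prop}\label{specside}
For basic $\Phi$ and $s$ near $0$,
\[
\fint\Omega(t)A(s,L_t\Phi)\,dt=\sum_\pi C_\pi(s)L(1/2+s,\pi,\Omega)\prod_p\beta_{\pi_p}(s),
\]
where $\pi$ runs over the finitely many members of $\cA$ with a $U'$-fixed vector. The function $C_\pi$ is holomorphic and independent of $\Phi$, and $C_\pi(0)L'(1/2,\pi,\Omega)=4c_\pi$. The function $\beta_{\pi_p}$ is holomorphic, depends on $\Phi$ only through $(\Phi_p,l_p)$, and equals $1$ for almost all $p$. Moreover
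\[
\beta_{\pi_p}(0)=\alpha_{\pi_p}(f_p).
\]
\end{prop}

\begin{proof}
Unfold $(I_s,\varphi)$ for large $\Re s$, and integrate over $x$ and $y$. By \eqref{fg},
\[
\frac{(4\pi)^{k+s}}{\Gamma(k+s)}(I_s,\varphi)=\sum_{m\in\BQ_{>0}}m\int_{G(\wh\BZ)}\delta(\sd(m)h)^s\,\ol{W_\varphi(\sd(m)h)}\sum_{a\in K^\times}f_{\sd(m)h}(a)\,dh .
\]
Replace $\Phi$ by $L_t\Phi$ and average against $\Omega$. Since $r(z)=L_{z^{-1}}$ for central $z$, the averaged kernel has central character $\Omega$. So only forms $\varphi\in\wt\pi$ with $\pi\in\cA$ contribute. The sum over $a$ unfolds to an integral over $T_f$, and the sum over $m$ and the integral over $h$ form an integral over $\sZ\sN\bsl G_f$. By \eqref{vol}, the result is $2L(1,\eta)^{-1}\prod_p\Psi_p(s,W_p)$, where
\[
\Psi_p(s,W)=\int_{\sZ\sN\bsl G_p}\delta_p(g)^sW(g)\int_{T_p}\Omega(t)f_g(t^{-1})\,dt\,dg .
\]
For $g=\sd(m)h$ we have $dg=|m|^{-1}d^\times m\,dh$, and the inner integral is $O(|m|(1+|\ord m|))$ by \eqref{fg}. So $\Psi_p$ converges absolutely for $\Re s>-\epsilon$. If all data are unramified and $W(1)=1$, then
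\[
\Psi_p(s,W)=\sum_{i\ge0}p^{-is}W(\sd(p^i))\sum_{\mathfrak a\subset\cO_{K_p},\ \mathrm N\mathfrak a=p^i}\Omega(\mathfrak a)=\frac{L(1/2+s,\pi_p,\Omega_p)}{L(1+2s,\eta_p)} .
\]
Hence
\[
\beta_{\pi_p}(s):=\frac{L(1+2s,\eta_p)\,\zeta_p(1)L(1,\pi_p,\ad)}{L(1/2+s,\pi_p,\Omega_p)\,\zeta_p(2)}\sum_W\ol{W(1)}\,\Psi_p(s,W)
\]
equals $1$ for almost all $p$. By \eqref{norm} and \eqref{proj}, the term of $\pi$ is
\[
\frac{8\pi\,(2\pi)^{-2k}(2k-2)!}{L(1,\eta)L(1,\pi,\ad)}\cdot\frac{L_f(1/2+s,\pi,\Omega)}{L_f(1+2s,\eta)}\prod_p\beta_{\pi_p}(s).
\]
This defines $C_\pi$, and the archimedean factors in \S\ref{notation} give its value at $0$. Finally, \eqref{fg} and Proposition \ref{charid}, applied to $L_t\Phi_p$, give
\begin{align*}
\sum_W\ol{W(1)}\,\Psi_p(0,W)&=\int_{T_p/\BQ_p^\times}\Omega(t)\sum_W\ol{W(1)}\int_{\sN\bsl G_p}W(g)f_g(t^{-1})\,dg\,dt\\
&=\zeta_p(1)^{-1}\int_{T_p/\BQ_p^\times}\Omega(t)\tr\pi_p(L_tf_p)\,dt .
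\end{align*}
Thus $\beta_{\pi_p}(0)=\alpha_{\pi_p}(f_p)$.
\end{proof}

\subsection{Local Whittaker functions}\label{whit}

\subsubsection{Definitions}
Let $\Phi$ be basic, fix $p$, and put $l=l_p$ and $X=p^{-2s}$. For $a\in K_p$ and $u\in\BQ_p^\times$, put
\[
n=1-uq(a),\qquad \phi(x)=\Phi_p(a+x,u)\quad(x\in K_pj).
\]
Let $d_ux$ be the self-dual measure on $(K_pj,uq)$, and let $\mu$ be the density of the image of $\phi\,d_ux$ under $uq$. It vanishes off the image of $uq$, and
\begin{equation}\label{mu}
\mu(uq(x))=L(1,\eta_p)^{-1}\int_{T_p/\BQ_p^\times}\phi(t^{-1}xt)\,dt\qquad(q(x)\ne0).
\end{equation}
Let $\mu_i(n)$ be the mean of $\mu$ on $n+p^i\BZ_p$. Since $\delta_p(w\sn(b))^s=(1-X)\sum_{i\ge-l}X^i1_{|b|\le p^i}$, the local Whittaker integral is
\begin{equation}\label{Ep}
E_p(s):=\int\delta_p(w\sn(b))^s\psi(-bn)\int\phi(x)\psi(buq(x))\,d_ux\,db=(1-X)\sum_{i\ge-l}X^i\mu_i(n).
\end{equation}
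If $n\ne0$, this is a Laurent polynomial in $X$, and $E_p(0)=\mu(n)$.

We define a function $\kappa_p$ on $B(p)_p^\times$. Given $\gamma$, take $a=\gamma_1$ and $u=1/q(\gamma)$, so that $n=\lambda(\gamma)$. If $\gamma\in T_p$, then $n=0$, and we put
\[
E_p^\circ(s)=|D|_p^{-1/2}\frac{L(1+2s,\eta_p)}{L(2s,\eta_p)}E_p(s),\qquad \kappa_p(\gamma)=\frac{(E_p^\circ)'(0)}{4\log p}.
\]
If $\gamma\notin T_p$, then $p$ is nonsplit and $n$ is not a value of $uq$ on $K_pj$. So $E_p(0)=0$, and we put
\[
\kappa_p(\gamma)=\frac{E_p'(0)}{2V_p\log p}=\frac1{V_p}\sum_{i\ge-l}\mu_i(n),\qquad V_p=\frac{\Vol(T_p/\BQ_p^\times)}{L(1,\eta_p)} .
\]
Here $V_p=1+1/p$ for inert $p$, and $V_p=2|D|_p^{1/2}$ for ramified $p$. The function $\kappa_p$ is invariant under conjugation by $T_p$. Replacing $\Phi_p$ by $L_t\Phi_p$, with $t\in T_p$, replaces it by $L_t\kappa_p$.

\subsubsection{Computations}
For split $p$, choose a basis of $\BZ_p^2$ in which $K_p$ is diagonal, and let $\sn^+(b)$ and $\sn^-(b)$ be the upper and lower unipotent matrices in that basis. For nonsplit $p$, put
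\[
d=\max(1,\ord D),\qquad \sigma(\gamma)=\tfrac12(\ord\lambda(\gamma)+d).
\]

\begin{lem}\label{local}
Let $a\in T_p$.
\begin{enumerate}
\item The function $E_p^\circ$ attached to $a$ is holomorphic at $0$, and $E_p^\circ(0)=f_p(a)$. For given $a\in K^\times$, it equals $1$ for almost all $p$.
\item If $p$ is split, then
\[
\kappa_p(a)=\frac12\sum_\pm\int_{\BQ_p^\times}\big(f_p(a\sn^\pm(b))-f_p(a)1_{\BZ_p}(b)\big)\,d^\times b .
\]
\item If $p$ is nonsplit, then $\kappa_p$ is locally constant off $T_p$. For $\gamma\notin T_p$ near $a$,
\[
\kappa_p(\gamma)=\kappa_p(a)+f_p(a)\sigma(\gamma).
\]
\item In case \textup{(c)} with $g=1$, let $\gamma\notin T_p$. Then $\kappa_p(\gamma)=\frac12(\ord q(\gamma_2)+1)$ if $\ord q(\gamma)=l$, and $\kappa_p(\gamma)=0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $\phi$ and $\mu$ are locally constant in $\gamma$, and for $\gamma\notin T_p$ the density $\mu$ vanishes near $n$. This gives the local constancy in (3). The formulas in (1)--(3) are linear in the function $\phi$ attached to $a$, and $\phi(0)=f_p(a)$. So it suffices to check them when $\phi(0)=0$, and for one $\phi$ with $\phi(0)=1$.

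\emph{Split $p$.} Write $x=a\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$, so that $uq(x)=-bc$ and $d_ux=db\,dc$. For $\phi=1_{\BZ_p^2}$ we find $E_p=(1-X/p)/(1-X)$. Thus $E_p^\circ=1$, and both sides of (2) vanish. If $\phi(0)=0$, then $\mu$ is constant near $0$, with value
\[
E_p(0)=(1-1/p)\Big(\int\phi(b,0)\,d^\times b+\int\phi(0,c)\,d^\times c\Big).
\]
Multiplying $E_p$ by $(1-X)/(1-X/p)$ gives (1) and (2).

\emph{Nonsplit $p$.} If $\phi(0)=0$, then $\mu$ vanishes near $0$. So $E_p(0)=0$, and $\mu_i(n)=\mu_i(0)$ for all $i$ once $n$ is small. The ratio $E_p^\circ/E_p$ equals $2/V_p$ at $s=0$. Hence $\kappa_p(\gamma)=\kappa_p(a)$ near $a$.

If $l$ is odd, we are in case (c), and $\phi=0$ because $\ord q(a)$ is even. So let $l$ be even, and take for $\phi$ the characteristic function of $\{x:uq(x)\in p^{-l}\BZ_p\}$. Then $\mu$ is $V_p$ times the characteristic function of $C\cap p^{-l}\BZ_p$, where $C=-q(T_p)$. Let $n\notin C$ be small.
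\begin{itemize}
\item If $p$ is inert, the numbers $\mu_i(0)$ for $i\ge-l$ are $1,1/p,1,1/p,\dots$, and $\ord n$ is odd.
\item If $p$ is ramified, these numbers all equal $V_p/2$, and $\eta_p$ has conductor $p^d$.
\end{itemize}
In both cases $\mu_i(n)=\mu_i(0)$ for $i<\ord n+d$, and $\mu_i(n)=0$ for the other $i$. Therefore $E_p^\circ=X^{-l}$, $\kappa_p(a)=l/2$ and $\kappa_p(\gamma)=(l+\ord n+d)/2$. This proves (1) and (3).

In (4), $\phi=0$ unless $\ord q(\gamma)=l$. In that case $\gamma_1$ is integral and $\ord q(\gamma_2)$ is odd and positive. The numbers $\mu_i(n)$ for $i\ge-l$ are again $1,1/p,1,1/p,\dots$, and they vanish after $\ord q(\gamma_2)+1$ terms.
\end{proof}

\subsection{Expansion over quaternions}
For a function $F$ on $(B(p)\otimes\BA_f)^\times$, put
\[
O_p(F)=\fint\sum_{\gamma\in B(p)^\times}F(t^{-1}\gamma t)\,\sP(\lambda(\gamma))\,dt .
\]
For $f\in\cS(G_f)$, put
\begin{gather*}
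O_\infty(f)=c_0\sum_{a\in K^\times}f(a)-\fint\sum_{\gamma\in G(\BQ)^+\smallsetminus K^\times}f(t^{-1}\gamma t)\,\sQ(\lambda(\gamma))\,dt,\\
c_0=\frac{\Gamma'}{\Gamma}(k)+\frac{L_f'}{L_f}(1,\eta)+\log\frac{\sqrt D}{2\pi}.
\end{gather*}

\begin{prop}\label{geomside}
For basic $\Phi$,
\[
\tfrac14A'(0,\Phi)=O_\infty(f)-\sum_pO_p(\kappa_p\otimes f^p)\log p .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the Fourier expansion.} Let $\Re s$ be large. The nontrivial cosets in $I_s$ are represented by $w\sn(b)$, $b\in\BQ$. By Poisson summation over $a$, the term $(F_s|w\sn(b))(\tau,1)$ equals
\[
-i\,y^{1-k+s}(\tau+b)^{-k-s}(\bar\tau+b)^{k-1-s}\delta(w\sn(b))^s\sum_{u,a}e(uq(a)\tau)\int_{\BA_{K,f}j}\Phi(a+x,u)\psi(buq(x))\,d_ux .
\]
We sum over $b$ by Poisson summation on $\BA$. The archimedean factor is the classical integral
\begin{multline*}
\int_\BR(\tau+b)^{-k-s}(\bar\tau+b)^{k-1-s}e(-nb)\,db\\
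=\frac{i^{1-2k}(2\pi)^{1+2s}e(n\tau)}{\Gamma(k+s)\Gamma(1-k+s)}\int_{\max(0,-n)}^\infty(v+n)^{k-1+s}v^{s-k}e^{-4\pi vy}\,dv .
\end{multline*}
The coefficient of $e(x)$ consists of the terms with $n=1-uq(a)$. Continuing to small $s$ and integrating over $y$, we get
\begin{equation}\label{Aexp}
A(s,\Phi)=\sum_{a\in K^\times}f(a)-\sum_{u\in\BQ_{>0}}\sum_{a\in K}\rho(n,s)\prod_pE_p(s),
\end{equation}
where
\[
\rho(n,s)=\frac{(-1)^{k-1}(2\pi)^{1+2s}}{\Gamma(k+s)\Gamma(1-k+s)}\int_{\max(0,-n)}^\infty(v+n)^{k-1+s}v^{s-k}(1+v)^{-k-s}\,dv .
\]

We justify these operations. Only finitely many terms have $n\ge0$. Their $v$-integrals are continued by $k$ integrations by parts if $n>0$, and are gamma integrals if $n=0$; both procedures commute with the integral over $y$. For $n<0$ the $v$-integral converges near $s=0$, and it is $O(|n|^{|s|-k})$. Outside a finite set of primes depending only on $\Phi$, we have
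\[
E_p(s)=L(1+2s,\eta_p)^{-1}\sum_{i=0}^{\ord n}(\eta_p(p)X)^i .
\]
At the remaining primes, \eqref{Ep} gives $E_p(s)\ll(1+|\ord n|)^2p^{2|s||\ord n|}$. So $\prod_pE_p(s)\ll|n|^{1/4}$ for small $s$. Since $k\ge2$, the sum and integrals over the terms with $n<0$ converge absolutely and uniformly near $s=0$.

\emph{Step 2: the terms with $n\neq0$.} At $s=0$, the distribution $v_+^{s-k}/\Gamma(1-k+s)$ is the $(k-1)$-th derivative of the Dirac mass. This evaluates $\rho(n,0)$ for $n>0$. For $n<0$, use $1/\Gamma(1-k+s)\sim(-1)^{k-1}(k-1)!\,s$ and substitute $v\mapsto-n/v$. We find
\[
\rho(n,0)=2\pi\sP(n)\quad(n>0),\qquad\qquad \rho(n,0)=0,\quad \rho'(n,0)=4\pi\sQ(n)\quad(n<0).
\]
Consider the set consisting of the primes with $\eta_p(-n/u)=-1$, together with $\infty$ if $n<0$. It has odd cardinality by the product formula, and the factor of \eqref{Aexp} at each of its places vanishes at $s=0$. So the term contributes to $A'(0,\Phi)$ only if this set is a single place.

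If that place is $p$, then by the Hasse principle $(a,u)=(\gamma_1,1/q(\gamma))$ for some $\gamma\in B(p)^\times\smallsetminus K^\times$, and conversely. The elements $\gamma$ with given $(a,u)$ form one free orbit under conjugation by $K^\times/\BQ^\times$. Summing over this orbit, \eqref{mu} and \eqref{vol} give
\[
2\pi\Big(\prod_{\ell\ne p}E_\ell\Big)(0)=\frac{2}{V_p}\fint\sum_\gamma f^p(t^{-1}\gamma t)\,dt .
\]
Since $E_p'(0)=2V_p\kappa_p(\gamma)\log p$, these terms give the part $\gamma\notin K^\times$ of $-4\,O_p(\kappa_p\otimes f^p)\log p$. If the place is $\infty$, the same argument applies with $\gamma\in G(\BQ)^+\smallsetminus K^\times$ and
\[
\pi\Big(\prod_\ell E_\ell\Big)(0)=\fint\sum_\gamma f(t^{-1}\gamma t)\,dt .
\]
It gives the second term of $4\,O_\infty(f)$.

\emph{Step 3: the terms with $n=0$.} Here $a\in K^\times$ and $u=1/q(a)$. The beta integral and the reflection formula give
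\[
\rho(0,s)=2(2\pi)^{2s}\Gamma(2s)\sin(\pi s)\frac{\Gamma(k-s)^2}{\Gamma(k+s)^2}.
\]
By the functional equation of $L_f(s,\eta)$,
\[
\rho(0,s)\prod_pE_p(s)=\frac{(2\pi)^{4s}\,\Gamma(k-s)^2L_f(1-2s,\eta)}{D^{2s}\,\Gamma(k+s)^2L_f(1+2s,\eta)}\prod_pE_p^\circ(s).
\]
By Lemma \ref{local}\,(1), the derivative at $0$ is $-4c_0f(a)+4\sum_p\kappa_p(a)f^p(a)\log p$. This supplies the terms with $\gamma\in K^\times$.
\end{proof}

\section{Local heights and comparison}\label{heights}

We recall the local decomposition of the height pairing and compare it with Proposition \ref{geomside}, place by place. The outcome is the identity \eqref{concl}, from which we prove Theorem \ref{spectral}.

\subsection{Local decomposition}
Fix embeddings of $\ol\BQ$ into $\BC$ and into each $\ol\BQ_p$. For distinct noncuspidal points of $X(N)(\BC)$, put
\[
g_\infty([z,g],[z',g'])=-\sum_{\gamma\in G(\BQ)^+}1_U(g^{-1}\gamma g')\,Q_{k-1}(\cosh\operatorname{dist}(z,\gamma z')).
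\]

For distinct $P,P'\in X(N)(\ol\BQ_p)$ with good reduction, let $m(P,P')$ be Mumford's intersection number on the Katz--Mazur model \cite{KM}. Explicitly, pass to a field over which $P'$ is rational, normalize the model and resolve its singularities. Let $\mathcal E_{P'}$ be the exceptional $\BQ$-divisor such that $\ol{P'}+\mathcal E_{P'}$ is orthogonal to all exceptional curves. Then $m(P,P')=\ol P\cdot(\ol{P'}+\mathcal E_{P'})$, measured with $\ord p=1$. This does not depend on the field or the resolution.

If $P,P'$ have CM by $K$ and $m(P,P')\ne0$, then they have the same reduction. The two actions of $\sqrt{-D}$ give elements $\iota,\iota'$ of its endomorphism algebra. With $\tr$ the reduced trace, put
\[
g_p(P,P')=-P_{k-1}\Big(-\frac{\tr(\iota\iota')}{2D}\Big)\,m(P,P')\log p .
\]
If $m(P,P')=0$, put $g_p(P,P')=0$. Given a local parameter $\st$ at $P$, extend these definitions to $P=P'$ by
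\begin{equation}\label{diag}
g_\infty(P,P)=\lim_{x\to P}\big(g_\infty(x,P)-\log|\st(x)|\big),\qquad m(P,P)=\lim_{x\to P}\big(m(x,P)-\ord\st(x)\big).
\end{equation}

\begin{thm}[S.~Zhang]\label{zhang}
Let $\st$ be a local parameter at $P_{g'}$ defined over $\ol\BQ$. Then $\pair{Z_g,Z_{g'}}_U$ is the mean of $g_\infty+\sum_pg_p$ over the $\Gal(\ol\BQ/\BQ)$-conjugates of $(P_g,P_{g'},\st)$.
\end{thm}

The decomposition, including the case $P_g=P_{g'}$, is \cite[Theorem 1.2.2 and \S3.2]{Zha97}; see also \cite[\S4]{LS}. The local terms are \cite[Propositions 3.3.1 and 3.4.1]{Zha97}. The Legendre polynomial is $(-1)^{k-1}$ times the intersection number of the two cycles in their common fiber \cite[\S3.3, \S4.5]{Zha97}.

Let $\Delta$ be the discriminant form. By the Kodaira--Spencer isomorphism \cite[\S10.13]{KM}, the tensor $\Delta(z)(2\pi i\,dz)^6$ generates the sixth power of the cotangent bundle of the moduli stack of elliptic curves over $\BZ$. We choose $\st$ so that $(d\st)^6$ equals this tensor at the given point. This condition is Galois invariant. It allows us to compute $m(P,P)$ with $\st_0-\st_0(P)$ in place of $\st$, where $\st_0$ is any coordinate on the deformation space of the reduction, without level structure.

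\subsection{Local comparison}
Let $\Phi$ be basic and $f=f_\Phi$. Theorem \ref{zhang} gives $H_0(f)=H_0(f)_\infty+\sum_pH_0(f)_p$. At $\infty$ and at nonsplit primes, the decomposition group acts nontrivially on $K$. There it suffices to average over the conjugates $(P_{tg},P_t)$. At a split prime we also average over the two primes of $K$ above it.

\subsubsection{The infinite place}
We claim that
\begin{equation}\label{inf}
H_0(f)_\infty=O_\infty(f).
\end{equation}
Since $\cosh\operatorname{dist}(z_0,\gamma z_0)=1-2\lambda(\gamma)$, the terms with $\gamma\notin K^\times$ agree. As $z'\to z$,
\[
-Q_{k-1}(\cosh\operatorname{dist}(z,z'))=\log\frac{|z-z'|}{2\Im z}+\frac{\Gamma'}{\Gamma}(k)-\Gamma'(1)+o(1).
\]
So by \eqref{diag}, each $a\in K^\times$ contributes $f(a)$ times
\[
\frac{\Gamma'}{\Gamma}(k)-\Gamma'(1)-\operatorname{mean}\,\log\big(4\pi\Im(z)|\Delta(z)|^{1/6}\big),
\]
where the lattices $\BZ+z\BZ$ run over the ideal classes of $K$. Kronecker's limit formula says that
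\[
-\operatorname{mean}\,\log\big(\Im(z)|\Delta(z)|^{1/6}\big)=\frac{L_f'}{L_f}(1,\eta)+\Gamma'(1)+\log(2\sqrt D).
\]
So the contribution is $c_0f(a)$, which proves \eqref{inf}.

\subsubsection{Split primes}
We claim that
\begin{equation}\label{split}
H_0(f)_p=-O_p(\kappa_p\otimes f^p)\log p .
\end{equation}
Put $\nu=\ord N$. The point $P_t$ has ordinary reduction, with endomorphism algebra $K$, so the Legendre factor is $1$. We use Serre--Tate theory \cite{Kat,KM}. The normalized model is smooth at the reduction. The residue disc has a coordinate $\sq-1$ that vanishes at $P_t$, where $\sq^{p^\nu}$ is the Serre--Tate parameter. Its CM points are the distinct points $P_{t\sn^\pm(b)}$, $b\in\BQ_p/p^\nu\BZ_p$, the sign being determined by the prime of $K$. At such a point, $\sq$ is a root of unity of the same order as $b$.

For $b\notin p^\nu\BZ_p$ it follows that
\[
m(P_{t\sn^\pm(b)},P_t)=\frac1{(1-1/p)\,p^\nu|b|}=\int_{b+p^\nu\BZ_p}d^\times b .
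\]
Taking $\st_0=\sq^{p^\nu}-1$ gives $m(P_t,P_t)=-\nu$. Moreover, $P_{tg}=P_{t\sn^\pm(b)}$ if and only if $gU=a\sn^\pm(b)U$ for some $a\in K^\times$, which is then unique. Therefore
\[
H_0(f)_p=-\log p\sum_{a\in K^\times}f^p(a)\cdot\frac12\sum_\pm\Big(\int_{|b|>p^{-\nu}}f_p(a\sn^\pm(b))\,d^\times b-\nu f_p(a)\Big).
\]
By Lemma \ref{local}\,(2), this is \eqref{split}.

\subsubsection{Nonsplit primes: uniformization}\label{nonsplit}
Put $B=B(p)$. Let $\cM$ be the Lubin--Tate space of level $U_p$, with quasi-isogenies of all heights, over the completed maximal unramified extension $\breve\BQ_p$. The group $B_p^\times$ acts on it continuously. The points of $X(N)$ with supersingular reduction form $B^\times\bsl\cM\times G(\BA_f^p)/U^p$ \cite{RZ}. In this description $P_g=[\xi g_p,g^p]$, where $\xi$ is a canonical lifting with infinite level structure, and $t\xi=\xi t$ for $t\in T_p$; see \cite[\S5.5]{Zha01}. In $\cM$ we have $\xi g=\gamma\xi$ if and only if $\gamma\in T_p\cap gU_p$.

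The pairing $m$ is local, so it is defined on $\cM$, and it is $B_p^\times$-invariant. Put
\[
m_p(\gamma)=\sum_{g\in G_p/U_p}f_p(g)\,m(\xi g,\gamma\xi)\qquad(\gamma\in B_p^\times).
\]
Only $g$ with $\ord q(g)=\ord q(\gamma)$ contribute. Replacing $f_p$ by $L_tf_p$ replaces $m_p$ by $L_tm_p$. For $\iota=\sqrt{-D}$ and $\iota'=\gamma\iota\gamma^{-1}$ we have $-\tr(\iota\iota')/2D=1-2\lambda(\gamma)$. So the uniformization gives
\begin{equation}\label{nonspl}
H_0(f)_p=-O_p(m_p\otimes f^p)\log p .
\end{equation}

We need one property of $m$. The points of $B_p^\times\xi$ are rational over a single finite extension of $\breve\BQ_p$. On a resolution over that field, each such point $z'$ specializes to a smooth point. Its residue class is an open unit disc, with a coordinate $\st_1$. For $z''\in B_p^\times\xi$ in this disc, $\mathcal E_{z''}=\mathcal E_{z'}$. Thus $m(z,z'')$ is the sum of two terms. The first is $\ol z\cdot\mathcal E_{z'}$, which is constant on the disc. The second is $\ord(\st_1(z)-\st_1(z''))$, read as $0$ outside the disc. So for every small disc $\BD$ around $z'$, and $z''\in\BD\cap B_p^\times\xi$,
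\begin{equation}\label{disc}
m(z,z'')=\begin{cases}m(z,z')&\text{if }z\notin\BD,\\ \ord(\st_1(z)-\st_1(z''))+\text{constant}&\text{if }z\in\BD,\ z\ne z''.\end{cases}
\end{equation}

We also use two results of Gross \cite[Propositions 3.3 and 5.3]{Gro}. Let $\cO_B$ be the maximal order of $B_p$, and let $\mathfrak p$ be the maximal ideal of $\cO_{K_p}$.
\begin{itemize}
\item[(G1)] The endomorphism ring of the canonical lifting modulo $\mathfrak p^i$ is $\cO_{K_p}+\mathfrak p^{i-1}\cO_B$.
\item[(G2)] Consider a lifting whose endomorphism ring is the order of conductor $p^c$ in $K_p$, with $c\ge1$. Its coordinate $\st_0$ is a uniformizer of an extension of $\breve\BQ_p$ whose degree tends to infinity with $c$. In particular, $|\st_0|\to1$.
\end{itemize}
The order in (G1) has reduced discriminant $p\,\mathrm N\mathfrak p^{i-1}$, while $\cO_{K_p}+\cO_{K_p}\gamma$ has reduced discriminant $Dq(\gamma_2)$. So (G1) says that the locus where $\gamma\in\cO_B\smallsetminus K_p$ lifts to an endomorphism of the canonical lifting is cut out by an element of valuation
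\begin{equation}\label{gross}
\tfrac12(\ord q(\gamma_2)+d).
\end{equation}

\subsubsection{Nonsplit primes: the difference}

\begin{lem}\label{diff}
Let $p$ be nonsplit, and put $d_p=\kappa_p-m_p$.
\begin{enumerate}
\item We have $d_p\in\cS(B_p^\times)$.
\item If $p\nmid N$, then $d_p=0$.
\item If $p\mid N$, then $d_p$ is right invariant under an open subgroup $J_p\subset B_p^\times$ that depends only on $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{disc}, the function $\gamma\mapsto m(\xi g,\gamma\xi)$ is locally constant off $T_p\cap gU_p$. Let $a\in T_p\cap gU_p$, and let $\gamma=a\gamma'$ with $\gamma'\notin T_p$ near $1$. The map to level one is \'etale on the generic fiber. So \eqref{disc}, \eqref{diag} and \eqref{gross} give
\[
m(\xi g,\gamma\xi)=m(\xi,\gamma'\xi)=m(\xi,\xi)+\ord\big(\st_0(\gamma'\xi)-\st_0(\xi)\big)=m(\xi,\xi)+\sigma(\gamma).
\]
Hence $m_p(\gamma)=m_p(a)+f_p(a)\sigma(\gamma)$ for $\gamma\notin T_p$ near any $a\in T_p$. By Lemma \ref{local}\,(3), $d_p$ is locally constant. Its support is compact, because $\ord q$ is bounded on it.

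(2) After a central translation, $f_p$ is the Hecke operator of degree $p^l$. Then $m_p(\gamma)=0$ unless $\ord q(\gamma)=l$. In that case $\gamma$ is an isogeny of degree $p^l$. The model is smooth, and for $\gamma\notin T_p$ the number $m_p(\gamma)$ is the intersection of $\gamma\xi$ with the image of $\xi$ under the Hecke correspondence. This correspondence is the finite flat moduli space of isogenies of degree $p^l$ \cite[\S6.8]{KM}. So the intersection is the locus where $\gamma$ lifts to an endomorphism of the canonical lifting, as in \cite[III, \S4]{GZ} and \cite[\S5]{Con}. By \eqref{gross} and Lemma \ref{local}\,(4), $d_p$ vanishes off $T_p$. By (1), it vanishes everywhere.

(3) Here $f_p=1_{gU_p}$. After a central translation, $\ord q(g)\in\{0,1\}$. By (1) we may discard finitely many cosets, so we may assume that $g$ has a large entry.

We first show that $\kappa_p=0$. Suppose that $\Phi_p(\gamma_1+x,1/q(\gamma))\ne0$ with $x\in K_pj$. Then $\ord q(\gamma)\in\{0,1\}$, so $\gamma_1$ is bounded, because $B_p$ is a division algebra. Also $\gamma_1+x\in gU_p$, so $q(x)=q(\gamma_1+x)-q(\gamma_1)$ is bounded. Since $K_pj$ is anisotropic, $x$ is bounded. So $g$ is bounded, contrary to our assumption.

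Now fix a disc $\BD$ around $\xi$ as in \eqref{disc}, on which $|\st_0|$ is bounded away from $1$. Fix an open subgroup $J$ with $J\xi\subset\BD$. Since $T_p/\BQ_p^\times$ is compact, the conductor of the order $K_p\cap g\RM_2(\BZ_p)g^{-1}$ grows with $g$. This order is the endomorphism ring at each point $\gamma^{-1}\xi g$. By (G2), none of these points lies in $\BD$ when $g$ is large. By \eqref{disc}, $m_p(\gamma h)=m(\gamma^{-1}\xi g,h\xi)$ is then independent of $h\in J$.
\end{proof}

\subsubsection{Conclusion}
Combine Proposition \ref{geomside} with \eqref{inf}, \eqref{split}, \eqref{nonspl} and Lemma \ref{diff}\,(2). For every basic $\Phi$, we obtain
\begin{equation}\label{concl}
H_0(f)=\tfrac14A'(0,\Phi)+\sum_{p\mid N\text{ nonsplit}}O_p(d_p\otimes f^p)\log p .
\end{equation}

\subsection{Proof of Theorem \ref{spectral}}\label{proof}
Fix $N$. Apply \eqref{concl} to $L_t\Phi$ and average against $\Omega$. By \eqref{H}, the left side becomes $H(f)$. We expand the right side over $\cA$.

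\subsubsection{The analytic term}
This term is expanded by Proposition \ref{specside}, over a finite set of representations that depends only on $N$. They are unramified outside $S$.

If $L(1/2,\pi,\Omega)=0$, the contribution of $\pi$ is $c_\pi\alpha_\pi(f)$. Otherwise, (TS) gives a prime $p\in\Sigma(\pi)$, and $p\in S$. Since $\beta_{\pi_p}(0)=0$, the contribution is
\[
\tfrac14C_\pi(0)L(1/2,\pi,\Omega)\,\beta_{\pi_p}'(0)\prod_{\ell\ne p}\alpha_{\pi_\ell}(f_\ell).
\]
In both cases the contribution vanishes if $|\Sigma(\pi)|\ge2$.

\subsubsection{The quaternionic terms}
Let $p\mid N$ be nonsplit, $B=B(p)$, and $F=d_p\otimes f^p\otimes(\sP\circ\lambda)$. The average of $O_p(L_t(d_p\otimes f^p))$ against $\Omega$ is
\begin{equation}\label{coh}
\fint\!\!\fint\Omega(t_1)\Omega(t_2)^{-1}\sum_{\gamma\in B^\times}F(t_1^{-1}\gamma t_2)\,dt_1\,dt_2 .
\end{equation}
The function $\sP\circ\lambda$ is the zonal spherical function of the $(2k-1)$-dimensional representation of $B_\infty^\times/\BR^\times\simeq\mathrm{SO}(3)$, for the subgroup $K_\infty^\times/\BR^\times$. The inner sum is the kernel of $F$ on the compact quotient $B^\times\bsl B_\BA^\times/\BR^\times$. So \eqref{coh} equals
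\[
\sum_{\pi'}\sum_\varphi\cP(\pi'(F)\varphi)\,\ol{\cP(\varphi)},\qquad \cP(\varphi)=\fint\varphi(t)\Omega(t)\,dt .
\]
Here $\pi'$ runs over the automorphic representations of $B^\times$ with that archimedean component, and $\varphi$ over an orthonormal basis of the $K_\infty^\times$-invariant vectors.

A representation $\pi'$ contributes only if $\cP|_{\pi'}\ne0$ and $\pi'$ has a vector fixed by $J_pU^p$. By Lemma \ref{diff}\,(3), this leaves a finite set depending only on $N$. Since $k\ge2$, each such $\pi'$ is the Jacquet--Langlands transfer \cite{JL} of some $\pi\in\cA$. For this $\pi$ we have $\Sigma(\pi)\subset\{p\}$, and $L(1/2,\pi,\Omega)\ne0$ by (W).

\subsubsection{End of the proof}
Let $\cA_N$ be the union of the finite sets just found and the set of $\pi\in\cA$ with a $U$-fixed vector. Fix $f_S=1_{g_SU_S}$; it determines $\Phi_S$. Each contribution above depends on $f^S$ only through the operator $\pi^S(f^S)$, and does so linearly. So for all $f^S$ coming from basic functions,
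\begin{equation}\label{final}
H(f_S\otimes f^S)=\sum_{\pi\in\cA_N}\Lambda_{\pi,f_S}\big(\pi^S(f^S)\big),
\end{equation}
with linear forms $\Lambda_{\pi,f_S}$. The formulas also show that each summand is multiplied by $\Omega(t)^{-1}$ when $f^S$ is replaced by $L_tf^S$, as is the left side.

Let $p\nmid N$ be inert. Both sides of \eqref{final} are unchanged if we average $f^S$ on the left over $\cO_{K_p}^\times$. This group acts transitively on each sphere around the standard vertex of the tree of $G_p$. So the average of a right $U_p$-invariant function is bi-$U_p$-invariant, and it lies in the span of the functions of type (c). Hence \eqref{final} holds for every right $U^S$-invariant $f^S$.

Define $H_\pi(f_S\otimes f^S)$ to be the summand of $\pi$ in \eqref{final}, or $0$ if $\pi\notin\cA_N$, and extend linearly in $f_S$. Since $\pi^S(f^S*f_0)=\chi_\pi(f_0)\pi^S(f^S)$, property (1) holds. By the linear independence of the characters $\chi_\pi$, this property shows that $H_\pi(f)$ does not depend on $N$.

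If $L(1/2,\pi,\Omega)=0$, only the analytic term contributes, and $H_\pi(f)=c_\pi\alpha_\pi(f)$. Indeed, if $\pi$ has a $U'$-fixed vector, this was computed above. If it has none, then $\beta_{\pi_p}=0$ for some $p$, so $\alpha_\pi(f)=0$ as well. If $|\Sigma(\pi)|\ge2$, no term contributes. This proves (2) and (3). \qed

\end{document}
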